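\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Free Energy and Cahn-Hilliard Transitions]{Free Energy, Symmetry and Cahn-Hilliard Transitions in Rectangular Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Wang classified the dynamic transitions of the Cahn-Hilliard equation in a rectangular container. We give a short proof of this classification, with the corrected threshold for the cube. One identity for the reduced free energy locates all bifurcated steady states and gives their Morse indices. The type of the transition then follows from the decay of energy, and the shape of the attractor from mirror symmetry. The degenerate values of the coefficients are included.
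\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A homogeneous binary mixture separates when it is cooled, and the Cahn-Hilliard equation is the standard model for this process. The new state may grow continuously out of the old one (Type-I), or the system may jump to a distant state (Type-II). This article aims at a simple proof of the theorem of Ma and Wang \cite[Theorem 4.2]{MW} which decides between the two for a rectangular container and describes the bifurcated states.

The proof in \cite{MW} approximates a center manifold, enumerates the straight line orbits of the reduced cubic system, examines the regions between them, and computes Jacobian determinants. It also relies on the attractor bifurcation and transition theorems of \cite{MWbook} and \cite[Appendix A]{MW}. Liu, Sengul and Wang \cite{LSW} follow the same route for a variable mobility, and Grossman, Halloran and Wang \cite{GHW} for planar lattices. For the cube, the threshold constant $26/27$ in \cite{MW} has to be replaced by $10/9$. The correct constant already appears in \cite{LSW}.

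We replace this machinery by three observations. First, symmetry forces the difference of two derivatives of the reduced free energy to factor. This gives the number, the nondegeneracy and the stability of the steady states at once. Second, either the homogeneous state is a strict local minimum of the energy at the critical parameter, or all nearby steady states beyond that parameter are unstable. These two cases are the two types of transition. Third, the mirrors cut the attractor into congruent arcs or triangles, so that it is a sphere. A center manifold enters only in this last step, and only through its existence.

The tools are classical. For the variational Lyapunov-Schmidt method see \cite{K}. The factorization and the use of reflection chambers come from equivariant bifurcation theory \cite{GSS,F}. The degree argument is in the manner of Rabinowitz \cite{R}, and is combined with a priori bounds as in \cite{MW}.

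Section 2 fixes the setting, and Section 3 contains the theorem and its proof. Section 4 supplies a calculation which is needed only for four exceptional ratios of the coefficients, where the cubic approximation is inconclusive. Section 5 gives the physical meaning, and Appendix A lists the textbook facts that we use.

\section{The Model and Its Transitions}

Let $\Omega=\prod_{k=1}^n(0,L_k)$, where $1\le m\le n\le 3$ and
$$L=L_1=\cdots=L_m>L_j\qquad\text{for } j>m.$$
For $\gamma_2\in\R$ and $\gamma_3>0$ we consider
\begin{equation}\label{CH}
\begin{aligned}
&u_t=-\Delta^2u-\lambda\Delta u+\Delta(\gamma_2u^2+\gamma_3u^3),\qquad \av{u}=0,\\
&\frac{\partial u}{\partial n}=\frac{\partial \Delta u}{\partial n}=0\quad\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $\av{\cdot}$ is the mean over $\Omega$. Let $H$ and $X$ be the subspaces of mean zero functions in $L^2(\Omega)$ and $H^1(\Omega)$, and put $\|u\|^2=\av{|\nabla u|^2}$. The semiflow $S_t$ of \eqref{CH} decreases the free energy
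$$F_\lambda(u)=\Big\langle\frac12|\nabla u|^2-\frac\lambda2u^2+\frac{\gamma_2}3u^3+\frac{\gamma_3}4u^4\Big\rangle .$$
The steady states, or \emph{singular points}, are the critical points of $F_\lambda$ on $X$. The state $u=0$ loses its stability at $\lambda_0=\pi^2/L^2$, through the \emph{critical modes} $\cos(\pi x_i/L)$, $1\le i\le m$.

Following \cite{MW}, the transition is \emph{Type-I} if
$$\lim_{\lambda\downarrow\lambda_0}\limsup_{t\to\infty}\|S_t\varphi\|_H=0$$
for $\varphi$ in an open dense subset of a neighborhood $U\subset H$ of $0$. It is \emph{Type-II} if there are a neighborhood $U$ and $\delta>0$ such that, for each $\lambda$ slightly above $\lambda_0$, we have $\limsup_{t\to\infty}\|S_t\varphi\|_H\ge\delta$ on an open dense subset of $U$.

Let $K_\lambda$ be the set of nonzero singular points. A \emph{piece} of $K_\lambda$ is a compact, relatively open subset. Its \emph{degree} is the Leray-Schauder degree of the gradient of $F_\lambda$ on a neighborhood isolating it. We speak of a \emph{saddle-node bifurcation} at $\lambda_1$ if
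\begin{itemize}
\item every piece of $K_{\lambda_1}$ has degree zero, and
\item for $\lambda$ slightly above $\lambda_1$ there are pieces $\Gamma_+(\lambda)$, $\Gamma_-(\lambda)$ of positive and negative degree, which accumulate on one and the same connected component of $K_{\lambda_1}$ as $\lambda\downarrow\lambda_1$.
\end{itemize}

\section{Phase Transition in Rectangular Domains}

Put
$$q=\frac{L^2\gamma_2^2}{\pi^2},\qquad \kappa_1=\frac29,\qquad \kappa_2=\frac{26}{27},\qquad \kappa_3=\frac{10}9 .$$

\begin{thm}\label{main}
For problem \eqref{CH} we have the following.
\begin{enumerate}
\item Exactly $3^m-1$ branches of singular points bifurcate from $(0,\lambda_0)$, and they are nondegenerate for $\lambda\ne\lambda_0$ near $\lambda_0$. For $1\le k\le m$, there are $2^k\binom mk$ of them in which exactly $k$ critical modes are present. These lie on $\lambda>\lambda_0$ if $\gamma_3\ge\kappa_kq$, and on $\lambda<\lambda_0$ otherwise. In the first case their Morse index is
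$$m-k\quad\text{if }\gamma_3<\tfrac{22}9q,\qquad\qquad k-1\quad\text{if }\gamma_3\ge\tfrac{22}9q,$$
and in the second case it is larger by one.

\item If $\gamma_3\ge\kappa_mq$, the transition is Type-I. An attractor $\Sigma_\lambda$ homeomorphic to $S^{m-1}$ bifurcates on $\lambda>\lambda_0$, and its singular points are the $3^m-1$ points above. It contains $2^m$ minimal attractors if $\gamma_3<\frac{22}9q$, and $2m$ otherwise.

\item If $\gamma_3<\kappa_mq$, the transition is Type-II, and there is a saddle-node bifurcation at some $\lambda_1<\lambda_0$.
\end{enumerate}
\end{thm}

\begin{rem}
The cases $m=2,3$ give \cite[Theorem 4.2]{MW}, and $m=1$ gives the criterion in \cite[Theorem 4.1]{MW}. The former theorem uses $\kappa_2$ for $m=3$ as well. Assertion (3) shows that this fails when $\kappa_2q<\gamma_3<\kappa_3q$. The statements in \cite{MW,LSW} leave open the type at $\gamma_3=\kappa_mq$ and, for $m=3$, the number of minimal attractors at $\gamma_3=\frac{22}9q$.
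\end{rem}

\begin{rem}
In \cite[Definition A.3]{MW} a saddle-node is phrased in terms of a single point of degree zero and branches of degree $\pm1$. This presupposes that the singular points at the turn are isolated. The argument in \cite{MW} uses only a priori bounds and degree and does not verify this. We do not prove it either, which is why our definition allows compact sets. If $K_{\lambda_1}$ is finite and the singular points are nondegenerate just above $\lambda_1$, Assertion (3) gives a point of degree zero which is a limit of singular points of degree $+1$ and of degree $-1$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Rescaling $x$ and $t$ so that $L=\pi$ multiplies $\lambda,\gamma_2,\gamma_3$ and $q$ by the same factor. So we assume $L=\pi$, and write
$$a=\gamma_2,\qquad b=\gamma_3,\qquad q=a^2,\qquad \lambda_0=1,\qquad \mu=\lambda-1 .$$
Lemma \ref{exc} is invoked below only when $b/a^2\in\{\kappa_1,\kappa_2,\kappa_3,\frac{22}9\}$.

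\medskip
{\sc Step 1. The reduced energy.}
For $y\in\R^m$ let $v=\sum y_i\cos x_i$. Let $\Pi$ be the orthogonal projection which removes the constants and the critical modes. For $\lambda$ near $1$, the operator $A=-\Delta-\lambda$ is coercive on $\Pi X$. By the implicit function theorem, the equation
\begin{equation}\label{w}
Aw+\Pi\big(a(v+w)^2+b(v+w)^3\big)=0
\end{equation}
has a unique small solution $w=w(y,\lambda)\in\Pi X$. It is analytic, and $w=-aA^{-1}\Pi v^2+O(|y|^3)$. Set $f(y,\lambda)=F_\lambda(v+w)$.

Near $0$, $F_\lambda$ is uniformly convex in the directions of $\Pi X$. Hence on a small closed ball $B\subset X$ about $0$,
\begin{equation}\label{convex}
F_\lambda(v+\tilde w)\ge f(y,\lambda)+c\,\|\tilde w-w(y,\lambda)\|^2\qquad(\tilde w\in\Pi X)
\end{equation}
with $c>0$. The small critical points of $F_\lambda$ correspond to those of $f$. They have the same nullity and Morse index, since the Hessian of $F_\lambda$ is the direct sum of that of $f$ and a positive form.

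The reflections $x_i\mapsto\pi-x_i$ and the permutations of $x_1,\dots,x_m$ preserve the problem, and act on $y$ by signed permutations. Therefore
$$f(y,\lambda)=G(z,\mu),\qquad z_i=y_i^2,$$
where $G$ is analytic and symmetric in $z$. Write $Z=\sum z_i$, $Z_2=\sum z_i^2$ and $Z_{11}=\sum_{i<j}z_iz_j$. We have
\begin{equation}\label{v2}
v^2=\tfrac12Z+\tfrac12D+2M,\quad D=\sum_i z_i\cos2x_i,\quad M=\sum_{i<j}y_iy_j\cos x_i\cos x_j .
\end{equation}
The three terms are orthogonal, with $\av{D^2}=Z_2/2$, $\av{M^2}=Z_{11}/4$, $AD=(4-\lambda)D$ and $AM=(2-\lambda)M$. Thus
\begin{equation}\label{G}
\begin{aligned}
G&=-\frac\mu2\av{v^2}+\frac b4\av{v^4}-\frac{a^2}2\av{v^2A^{-1}\Pi v^2}+O(Z^3)\\
&=-\frac\mu4Z+\frac1{16}\big(\sigma_1Z_2+2\sigma_2Z_{11}\big)+O(Z^3),
\end{aligned}
\end{equation}
where
$$\sigma_1=\frac{3b}2-\frac{a^2}{4-\lambda},\qquad \sigma_2=3b-\frac{4a^2}{2-\lambda}.$$
At $\lambda=1$,
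\begin{equation}\label{signs}
s_k:=\sigma_1+(k-1)\sigma_2=\tfrac32(2k-1)(b-\kappa_ka^2),\qquad
\sigma_1-\sigma_2=\tfrac32\big(\tfrac{22}9a^2-b\big).
\end{equation}

\medskip
{\sc Step 2. Proof of Assertion (1).}
Write $G_i=\partial G/\partial z_i$. A point $y$ is critical for $f$ if and only if $z_iG_i=0$ for all $i$. By symmetry $G_i-G_j$ vanishes where $z_i=z_j$, so
\begin{equation}\label{key}
G_i-G_j=(z_i-z_j)\,h_{ij},\qquad h_{ij}=\tfrac18(\sigma_1-\sigma_2)+O(Z),
\end{equation}
with $h_{ij}$ analytic. By \eqref{signs} and Lemma \ref{exc}, at every small nonzero critical point
\begin{equation}\label{h}
h_{ij}>0\quad\text{if }b<\tfrac{22}9a^2,\qquad h_{ij}<0\quad\text{otherwise.}
\end{equation}
Hence all the nonzero $z_i$ are equal. Up to a permutation, $z=\tau\mathbf 1_k$, where $\tau>0$ and $\mathbf 1_k=e_1+\cdots+e_k$.

Only the scalar equation $\partial_\tau G(\tau\mathbf 1_k,\mu)=0$ remains. With $g_k(\tau)=G(\tau\mathbf 1_k,0)$ it reads $g_k'(\tau)=\mu\,(k/4+O(\tau))$, and has a unique small solution
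$$\mu=\mu_k(\tau)=\tfrac4k\,g_k'(\tau)\,(1+O(\tau)),$$
which is analytic in $\tau$. Now $g_k=ks_k\tau^2/16+O(\tau^3)$. By \eqref{signs} and Lemma \ref{exc}, the first nonzero Taylor coefficient of $g_k$ is positive if $b\ge\kappa_ka^2$ and negative otherwise. For small $\tau>0$, both $\mu_k$ and $\mu_k'$ have this sign. So there is exactly one branch, and it lies on the stated side of $\lambda=1$. It has $2^k\binom mk$ symmetric images, and these numbers add up to $3^m-1$.

The Hessian of $f$ has entries $2\delta_{ij}G_i+4y_iy_jG_{ij}$. At $y=\sqrt\tau\,\mathbf 1_k$, symmetry and \eqref{key} diagonalize it:
$$
\begin{array}{c|c|c}
\text{eigenvectors}&\text{eigenvalue}&\text{multiplicity}\\ \hline
e_j\ \ (j>k)&-2\tau h_{1j}&m-k\\
e_1-e_j\ \ (1<j\le k)&4\tau h_{1j}&k-1\\
\mathbf 1_k&-4\tau\,\mu_k'(\tau)\,\partial_\mu G_1&1
\end{array}
$$
The second row comes from differentiating \eqref{key}, and the third from differentiating $G_1(\tau\mathbf 1_k,\mu_k(\tau))=0$. Since $\partial_\mu G_1$ is close to $-1/4$, the last eigenvalue has the sign of $\mu$. Together with \eqref{h}, this proves Assertion (1).

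We shrink $B$ so that, for $\lambda$ near $1$, its only singular points are $0$ and those just found. In particular, $0$ is the only one at $\lambda=1$.

\medskip
{\sc Step 3. The continuous transition.}
Let $b\ge\kappa_ma^2$. At $\lambda=1$, the quotient
$$(\sigma_1Z_2+2\sigma_2Z_{11})/Z^2=\sigma_2+(\sigma_1-\sigma_2)Z_2/Z^2$$
lies between $s_m/m\ge0$ and $s_1\ge0$, because $1/m\le Z_2/Z^2\le1$. Hence $f(y,1)>0$ for small $y\neq0$, by Lemma \ref{exc} if $s_m=0$. We shrink $B$ accordingly. By \eqref{convex}, $F_1$ has a positive lower bound on $B$ outside any neighborhood of $0$.

As $\lambda\to1$, $F_\lambda\to F_1$ uniformly on $B$. So $F_\lambda>\eta$ on $\partial B$ for a fixed $\eta>0$, and the set $\{u\in B: F_\lambda(u)\le0\}$ shrinks to $0$. By (A1), there is a fixed neighborhood $U\subset H$ of $0$ which $S_1$ maps into $\{u\in B:F_\lambda(u)<\eta\}$. Every orbit from $U$ then remains in $B$, and converges to $0$ or to a point of Step 2. The transition is therefore Type-I.

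All branches lie on $\lambda>1$. They have negative energy, since $dF_\lambda/d\lambda=-\av{u^2}/2$ along them. For fixed $\lambda$, choose $c_\lambda<0$ above these energies. The set $N=\{u\in B:F_\lambda(u)\le c_\lambda\}$ is positively invariant. By (A1) it is attracted by the compact set $\Sigma_\lambda$ of its complete orbits, which is the union of the unstable manifolds of the $3^m-1$ points. As $\Sigma_\lambda$ lies in the interior of $N$, it is an attractor. It attracts every orbit from $U$ that does not converge to $0$. Its minimal attractors are its points of Morse index zero, and Assertion (1) counts them.

\medskip
{\sc Step 4. The attractor is a sphere.}
The unstable manifolds of all singular points in $B$ lie in $\{u\in B:F_\lambda(u)\le0\}$. By (A4) we may regard them as belonging to a symmetric flow in a ball of $\R^m$. Consider the chamber
$$C=\{y_1\ge\cdots\ge y_m\ge0\},\qquad T=\Sigma_\lambda\cap C .$$
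It suffices to find a homeomorphism $T\to S^{m-1}\cap C$ that preserves each face of $C$, since the reflections extend it to a homeomorphism $\Sigma_\lambda\to S^{m-1}$.

The mirrors are invariant, so no orbit enters or leaves a face of $C$. By Step 2, each of the $m$ edges of $C$ carries one nonzero singular point. This point attracts along its edge, because $0$ repels. The Morse indices of these points are $0,\dots,m-1$, and we call $P_j$ the point of index $j$. Every other orbit in $T$ joins two different points $P_j$.

For $m=1$, $T$ is a point. For $m=2$, the unstable curve of $P_1$ is transversal to its edge. One half of it lies in $C$ and ends at $P_0$, so $T$ is an arc joining the two edges, as required.

Let $m=3$. The unstable surface of $P_2$ is transversal to its edge, so near $P_2$ its part in $C$ is a graph over a plane sector. On it $F_\lambda$ has a nondegenerate maximum at $P_2$, and a slightly lower level set is an arc. This arc labels the orbits of $T$ leaving $P_2$ as $\omega_s$, $0\le s\le1$. The orbit $\omega_0$ lies in the face $P_2P_1$ and so ends at $P_1$. The orbit $\omega_1$ lies in the face $P_2P_0$ and ends at $P_0$. The others are interior to $C$.

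The hyperbolic point $P_1$ attracts both its edge and $\omega_0$, so it is a sink within the mirror $P_2P_1$. This mirror therefore contains its two-dimensional stable manifold, and every $\omega_s$ with $s>0$ ends at $P_0$. Within the mirror $P_1P_0$, the point $P_1$ must then be a saddle. One half $\omega_*$ of its unstable curve lies in the face $P_1P_0$ and ends at $P_0$. We have now listed all of $T$.

Give the label $s=0$ also to $P_1$ and $\omega_*$. Then $u\mapsto(s(u),F_\lambda(u))$ is a bijection
$$T\setminus\{P_0,P_2\}\longrightarrow[0,1]\times\big(F_\lambda(P_0),F_\lambda(P_2)\big).$$
It is continuous at points of the orbits $\omega_s$, by continuous dependence on initial data. Suppose that $u_j\to u\in\{P_1\}\cup\omega_*$ while $s(u_j)\to s>0$. Since $\omega_s$ ends at a sink, the orbits $\omega_{s(u_j)}$ converge uniformly to $\omega_s$. Then $u\in\overline{\omega_s}$, which is false. So the map is continuous everywhere.

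Being compact, $T$ is thus homeomorphic to a closed rectangle with its top and bottom sides each collapsed to a point. This is a disc, bounded by the three arcs in which $T$ meets the faces of $C$. Map these arcs to the corresponding sides of the triangle $S^2\cap C$, and extend radially over the disc. Assertion (2) follows.

\medskip
{\sc Step 5. The jump transition.}
Let $b<\kappa_ma^2$. Then $b<\frac{22}9a^2$, and the branches with $k=m$ lie on $\lambda<1$. By Assertion (1), \emph{all singular points in $B$ are unstable for $\lambda>1$.}

We claim that there are a neighborhood $U\subset H$ of $0$ and $\eta>0$ such that, for $\lambda$ near $1$, an orbit from $U$ whose energy never falls below $-\eta$ stays in $B$ for $t\ge1$. If not, there are $\lambda_j\to1$ and orbits $u_j$, with $u_j(0)\to0$ and energy at least $-1/j$, which reach $\partial B$ at a first time $t_j\ge1$. By (A1), $t_j\to\infty$, and a subsequence of $u_j(t_j-1)$ converges in $X$ to some $\psi$. For $t\ge1$ the energy of $u_j$ lies between $-1/j$ and $F_{\lambda_j}(u_j(1))\to0$. So at $\lambda=1$ we have $F_1(\psi)=F_1(S_1\psi)=0$. Then $\psi=S_1\psi$ is a singular point on $\partial B$, contrary to Step 2.

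For $\lambda>1$, let $U_\lambda$ be the open set of those $\varphi\in U$ whose energy does fall below $-\eta$. By the claim, every orbit from $U\setminus U_\lambda$ converges to one of finitely many unstable hyperbolic points. By (A3), such initial values form a meager subset of $X$. Since $X$ is dense in $H$, the set $U_\lambda$ is dense in $U$. Finally,
$$F_\lambda(u)\ge-\Big(\frac\lambda2+\frac{a^2}{9b}\Big)\av{u^2}.$$
Hence orbits from $U_\lambda$ eventually stay outside a ball of $H$ that does not depend on $\lambda$. The transition is Type-II.

\medskip
{\sc Step 6. The saddle-node.}
Every singular point satisfies
$$\av{u^2}\le\|u\|^2=\av{\lambda u^2-au^3-bu^4}\le\Big(\lambda+\frac{a^2}{4b}\Big)\av{u^2}.$$
The quartic polynomial is bounded above, so $K_\lambda$ is uniformly bounded for $\lambda\le1$. It is empty for $\lambda<1-a^2/4b$. For $\lambda<1$ it stays away from the nondegenerate point $0$, locally uniformly in $\lambda$. The gradient of $F_\lambda$ is a compact perturbation of the identity on $X$. Hence, for $\lambda<1$, the set $K_\lambda$ is compact, and it has degree zero by homotopy invariance.

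Consider the set of $\lambda<1$ for which $K_\lambda$ has a piece of nonzero degree. It is open and bounded below. When $b<\kappa_ma^2$ it contains an interval $(1-\varepsilon,1)$, by Assertion (1). Let $(\lambda_1,1)$ be the largest such interval. Then every piece of $K_{\lambda_1}$ has degree zero, while for $\lambda_1<\lambda<1$ the set $K_\lambda$ splits into pieces $\Gamma_\pm(\lambda)$ of positive and negative degree.

The accumulation points of $\Gamma_\pm(\lambda)$ as $\lambda\downarrow\lambda_1$ form nonempty compact sets $Y_\pm\subset K_{\lambda_1}$. If no component of the compact set $K_{\lambda_1}$ met both, some piece would contain $Y_+$ and miss $Y_-$. Its degree would equal that of $\Gamma_+(\lambda)$ for $\lambda$ near $\lambda_1$, which is impossible. This proves Assertion (3).
\end{proof}

\section{The Exceptional Coefficients}

When one of the numbers in \eqref{signs} vanishes, the next term of the reduced energy supplies the missing sign.

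\begin{lem}\label{exc}
If $b=\kappa_ka^2$ with $k\le m$, then the sixth order part of $f(y,1)$ is positive for $y=(y_1,\dots,y_k,0,\dots,0)\ne0$. If $b=\frac{22}9a^2$, then $h_{ij}<0$ at all small nonzero critical points of $f$, for $\lambda$ near $1$.
\end{lem}

\begin{proof}
Here $a\ne0$, and after scaling $u$ we may take $a=1$. At $\lambda=1$, \eqref{w} gives $w=-V-A^{-1}R+O(|y|^4)$, where $V=A^{-1}\Pi v^2=D/6+2M$ and
\begin{align*}
R=\Pi(bv^3-2vV)={}&\Big(\frac b4-\frac16\Big)\sum_iy_i^3\cos3x_i
+\Big(\frac{3b}2-\frac73\Big)\sum_{i\ne j}z_iy_j\cos2x_i\cos x_j\\
&+(6b-12)\,y_1y_2y_3\cos x_1\cos x_2\cos x_3 .
\end{align*}
We set $y_i=0$ for $i>m$. On these three groups of modes $A$ equals $8$, $4$ and $2$. The quartic part of $w$ drops out of the sixth order part $f_6$ of $f$, because $AV=\Pi v^2$. What remains is
$$f_6=-\tfrac13\av{V^3}+\tfrac{3b}2\av{v^2V^2}-\tfrac12\av{RA^{-1}R}.$$

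Let $Z_3=\sum z_i^3$, $Z_{21}=\sum_{i\ne j}z_i^2z_j$ and $Z_{111}=z_1z_2z_3$. Then
$$\av{D^3}=\av{D^2M}=0,\qquad\av{DM^2}=\tfrac18Z_{21},\qquad\av{M^3}=\tfrac34Z_{111},$$
and so, by \eqref{v2},
$$\av{V^3}=\tfrac14Z_{21}+6Z_{111},\qquad
\av{v^2V^2}=\tfrac1{144}Z_3+\tfrac{133}{144}Z_{21}+\tfrac{15}2Z_{111}.$$
Therefore $32f_6=\alpha_1Z_3+\alpha_2Z_{21}+\alpha_3Z_{111}$, with
\begin{gather*}
\alpha_1=\frac b3-\Big(\frac b4-\frac16\Big)^2,\qquad
\alpha_2=\frac{133b-8}3-\Big(\frac{3b}2-\frac73\Big)^2,\\
\alpha_3=360b-64-(6b-12)^2 .
\end{gather*}
The values we need are
$$
\begin{array}{c|cccc}
b&2/9&26/27&10/9&22/9\\ \hline
\alpha_1&5/81&230/729&29/81&50/81\\
\alpha_2&&3178/81&1246/27&2806/27\\
\alpha_3&&&2768/9&7280/9
\end{array}
$$
At $b=\kappa_k$ the numbers $\alpha_1,\dots,\alpha_k$ are positive, which proves the first statement.

Let $b=22/9$. Then $\sigma_1=\sigma_2=10/3$ at $\mu=0$, and $\sigma_1-\sigma_2=\frac{35}9\mu+O(\mu^2)$. At a nonzero critical point some $G_i$ vanishes, so \eqref{G} gives $\mu=\frac53Z+O(Z^2)$. Consequently
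\begin{align*}
32h_{12}&=4(\sigma_1-\sigma_2)+(3\alpha_1-\alpha_2)(z_1+z_2)+(2\alpha_2-\alpha_3)z_3+O(Z^2)\\
&=-\tfrac{2056}{27}(z_1+z_2)-\tfrac{5176}9z_3+O(Z^2)<0 .
\end{align*}
The other $h_{ij}$ follow by symmetry.
\end{proof}

\section{Physical Remarks}

For $\gamma_2\neq0$, separation sets in continuously exactly when
$$L^2\le\frac{\pi^2\gamma_3}{\kappa_m\gamma_2^2}.$$
This critical size decreases with $m$, since the pattern that mixes all $m$ critical modes is the first to become subcritical. In the continuous regime the mixed pattern is the stable one when $\gamma_3<\frac{22}9q$. Otherwise the stable states are layers, with a single critical mode.

\appendix
\section{Standard Facts on Parabolic Equations}

The following facts hold for all $\gamma_2\in\R$ and $\gamma_3>0$. The corners of $\Omega$ cause no difficulty, since even reflection turns \eqref{CH} into a periodic problem.

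\medskip\noindent
{\bf (A1) Gradient structure} (\cite[Chapters III and VII]{T}, \cite{Ha}). The map $(t,\varphi,\lambda)\mapsto S_t\varphi$ is continuous from $(0,\infty)\times H\times\R$ to $X$. For $t=1$ it takes bounded subsets of $X\times\R$ to precompact subsets of $X$. The energy decreases strictly along nonconstant orbits. Hence the limit sets of bounded orbits are connected sets of singular points, and a closed, bounded, positively invariant set is attracted by the compact set of its complete orbits.

\medskip\noindent
{\bf (A2) Hyperbolic points} (\cite[Chapter 5]{He}). The linearization at a singular point is self-adjoint in $H^{-1}$, with quadratic form $-F_\lambda''$. A nondegenerate singular point is therefore hyperbolic. Its Morse index is both the dimension of its unstable manifold and the codimension of its local stable manifold.

\medskip\noindent
{\bf (A3) Backward uniqueness} (\cite[Section III.6]{T}, \cite[Section 7.3]{He}). The map $S_t$ is $C^1$ on $X$, and its derivative has dense range. Indeed, after time reversal the adjoint of the linearized equation satisfies
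$$\|\psi_t+\Delta^2\psi\|_{L^2}\le \rho(t)\|\Delta\psi\|_{L^2},\qquad \rho=\mathrm{const}\cdot(1+\|u\|_{L^\infty}^2)\in L^2_{\rm loc},$$
and so has the backward uniqueness property. Thus $S_t$ cannot map an open set into a submanifold of positive codimension. By (A2), the stable set of an unstable hyperbolic point is then a countable union of closed nowhere dense sets, namely the preimages under $S_1,S_2,\dots$ of a closed local stable manifold.

\medskip\noindent
{\bf (A4) Center manifold} (\cite[Chapter 2]{HI}). For $\lambda$ near $\lambda_0$ there is a locally invariant $C^2$ graph over a fixed ball in the span of the critical modes. It contains every complete orbit that stays in a fixed small neighborhood of $0$. It can be chosen invariant under the symmetries of $\Omega$, and the flow on it then commutes with them.

\end{document}
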